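\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cFS}{\mathcal{FS}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\qand}{\quad\textrm{and}\quad}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp product set phenomena for countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Fish showed that the product of two subsets of a countable group, of densities $\alpha$ and $\beta$, contains a piecewise Bohr set of syndeticity index at most $1/(\alpha\beta)$. We prove that the best possible bound is exactly $\lceil \log\beta/\log(1-\alpha)\rceil$ when $\alpha+\beta\neq1$. The integers behave better: for $\beta\le\alpha\le 1/2$, the optimal number of translates in Jin's sumset theorem has order $\alpha^{-1}(1+\log(\alpha/\beta))$. We also construct a spherically large set $A$ in a free group such that $AA$ is not piecewise syndetic. This answers a question of Bj\"orklund and disproves the statement of Bj\"orklund and Fish on measured groups, for which we give a quantitative replacement.
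\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}
By a theorem of Jin \cite{Jin}, if $A,B\subset\bZ$ have positive upper Banach densities, then some finite union of translates of $A+B$ contains arbitrarily long intervals. This paper asks how many translates are needed, both in $\bZ$ and in the extensions of Jin's theorem to countable groups studied by Bj\"orklund and Fish \cite{BF}.

\subsection{Structured sets in countable groups}
Let $G$ be a countable group with identity $e$ and Bohr compactification $\iota:G\to bG$. A set $T\subset G$ is \emph{thick} if it contains a right translate of every finite set. A set $C\subset G$ is \emph{syndetic} if $FC=G$ for some finite $F$, and \emph{piecewise syndetic} if $FC$ is thick for some finite $F$.

For a non-empty open subset $U$ of a compact group $K$, the \emph{syndeticity index} $s_K(U)$ is the least size of a set $F\subset K$ with $FU=K$. To $C\subset G$ we attach the two numbers
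\begin{align*}
t(C)&:=\inf\big\{|F| : FC \textrm{ is thick}\big\},\\
s(C)&:=\inf\big\{s_{bG}(U) : \emptyset\ne U\subset bG \textrm{ open},\ C\supset\iota^{-1}(U)\cap T \textrm{ for some thick } T\big\}.
\end{align*}
We call $C$ \emph{piecewise Bohr} if $s(C)<\infty$. One always has $t(C)\le s(C)$ (Lemma \ref{ts}). Our upper bounds in Theorems \ref{thm1} and \ref{thm2} concern $s$, and our lower bounds concern $t$.

\subsection{Large sets in countable groups}
We use the densities of \cite{BF}. For a set $\cC$ of means on $G$, put $d^*_{\cC}(A)=\sup_{\lambda\in\cC}\lambda(\chi_A)$, and call $A$ \emph{$\cC$-large} if this is positive.

The algebra of matrix coefficients of unitary representations of $G$ carries a unique invariant mean $\lambda_o$. The set of means on $G$ extending $\lambda_o$ is denoted by $\cFS$. The \emph{non-paradoxical density} $d^*_{np}(B)$ is the supremum of $\lambda(\chi_B)$ over the means $\lambda$ which are left invariant on the unital C*-algebra generated by the left translates of $\chi_B$. If $G$ is amenable, both $d^*_{\cFS}$ and $d^*_{np}$ dominate the upper Banach density $d^*$.

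A \emph{measured group} $(G,\mu)$ is a countable group with a symmetric probability measure whose support generates it. A bounded function $h$ on $G$ is \emph{left harmonic} if it is fixed by the operator
\begin{equation}\label{P}
Ph(x):=\sum_{g\in G}\mu(g)\,h(gx).
\end{equation}
Let $\cL_\mu$ be the set of $P$-invariant means. Let $\cF_\mu$ consist of those $\lambda\in\cL_\mu$ with $\lambda(h)=h(e)$ for all left harmonic $h$. It contains every weak*-cluster point of the measures $\mu_n:=\frac1n\sum_{j=1}^n\mu^{*j}$. The sets $\cFS$, $\cL_\mu$ and $\cF_\mu$ are weak*-compact, so the corresponding suprema are attained.

\subsection{Statements of main results}
For $\alpha,\beta\in(0,1)$, define
\[
\kappa(\alpha,\beta):=\Big\lceil\frac{\log\beta}{\log(1-\alpha)}\Big\rceil=\min\big\{k\ge1:(1-\alpha)^k\le\beta\big\}.
\]

\begin{theorem}\label{thm1}
Let $G$ be a countable group and let $\alpha,\beta\in(0,1)$ with $\alpha+\beta\ne1$.
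\begin{enumerate}
\item[(i)] If $d^*_{\cFS}(A)\ge\alpha$ and $d^*_{np}(B)\ge\beta$, then $s(AB)\le\kappa(\alpha,\beta)$.
\item[(ii)] If $G$ maps onto the symmetric group $\Sym(N)$ for infinitely many $N$, then there are sets $A,B$ as in \textup{(i)} with $t(AB)=s(AB)=\kappa(\alpha,\beta)$.
\end{enumerate}
\end{theorem}

Part (ii) applies to non-abelian free groups and to the amenable group $\bigoplus_N\Sym(N)$. The extremal sets are unions of cosets of a finite index normal subgroup, so the bound is also optimal for upper Banach densities. When $\alpha+\beta=1$, part (i) with a slightly smaller $\alpha$ gives $s(AB)\le2$.

For small $\alpha=\beta$, the optimal bound is thus asymptotic to $\alpha^{-1}\log(1/\alpha)$. In the integers the logarithm disappears.

\begin{theorem}\label{thm2}
Let $0<\beta\le\alpha<1$.
\begin{enumerate}
\item[(i)] If $G$ is an abelian group generated by $r\geq 1$ elements, and $A,B\subset G$ satisfy $d^*_{\cFS}(A)\ge\alpha$ and $d^*(B)\ge\beta$, then
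\[
s(A+B)\le\frac{15}{\alpha}\Big(2+r\log_2r+\log_2\frac\alpha\beta\Big).
\]
\item[(ii)] There is an absolute constant $c>0$ such that, if $\alpha\le1/2$, there are periodic sets $A,B\subset\bZ$ of densities at least $\alpha$ and $\beta$ with
\[
t(A+B)\ge\frac c\alpha\Big(2+\log_2\frac\alpha\beta\Big).
\]
\end{enumerate}
\end{theorem}

This determines the optimal bound in Jin's theorem up to an absolute constant. For instance, if $A,B\subset\bZ$ both have upper Banach density at least $\alpha$, then a union of at most $30/\alpha$ translates of $A+B$ is thick. We do not know whether the term $r\log_2r$ can be removed.

We turn to measured groups. Theorem 1.1 of \cite{BF} asserts that $AB$ is piecewise syndetic whenever $A$ is $\cF_\mu$-large and $B$ is $\cL_\mu$-large. This is false as it stands. It becomes true, with a bound, after one group element is inserted between the two sets.

\begin{theorem}\label{thm3}
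Let $(G,\mu)$ be a measured group and let $\alpha,\beta\in(0,1)$. Suppose that $d^*_{\cF_\mu}(A)\ge\alpha$, that $d^*_{\cL_\mu}(B)\ge\beta$, and that $k$ is an integer with $(1-\alpha)^k<\beta$. Then $t(AgB)\le k$ for some $g\in G$.
\end{theorem}

The next result shows that $g$ cannot be omitted, and that $t$ cannot be replaced by $s$.

\begin{theorem}\label{thm4}
Let $G$ be a free group of finite rank $r\ge2$, let $S_n$ be the set of reduced words of length $n$, and let $\mu$ be the uniform measure on $S_1$.
\begin{enumerate}
\item[(i)] There is an $\cF_\mu$-large set $A$ with $\liminf_n|A\cap S_n|/|S_n|>0$ such that $AA$ is not piecewise syndetic.
\item[(ii)] There is a syndetic, $\cF_\mu$-large set $A$ such that $AgA$ is not piecewise Bohr for any $g\in G$.
\end{enumerate}
\end{theorem}

\subsection{Connection to earlier results}
Piecewise Bohr structure in product sets was found by Bergelson, Furstenberg and Weiss \cite{BFW} in $\bZ$, and by Beiglb\"ock, Bergelson and Fish \cite{BBF} in countable amenable groups. Griesmer \cite{Gr} allowed one factor to be sparse. The estimate $t(AB)\le1/(\alpha\beta)$ is due to Di Nasso \cite{DN} for $\bZ$, and to Di Nasso and Lupini \cite{DL} for amenable groups. Theorem \ref{thm1} sharpens the following common generalization.

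\begin{theorem}[{\cite[Theorem 1.3]{BF}}]
If $G$ is countable, $d^*_{\cFS}(A)\ge\alpha>0$ and $d^*_{np}(B)\ge\beta>0$, then $s(AB)\le\lfloor1/(\alpha\beta)\rfloor$.
\end{theorem}

The strongest earlier estimate known to us is due to Shkredov.

\begin{theorem}[\cite{Sh}]
If $A$ and $B$ have densities $\alpha$ and $\beta$ in a finite abelian group, then the group is covered by at most $\alpha^{-1}\log(1/\beta)+1$ translates of $A+B$.
\end{theorem}

Theorem \ref{thm1}(i) is a slightly sharper form of this bound for countable groups. We obtain it from the classical random covering argument (see \cite{Ro,BJR}) and the transference method of \cite{BF}. The main new points are that this bound is attained, even for $\alpha=\beta$, and that it can nevertheless be beaten in $\bZ$. Shkredov notes that his bound is tight when $B$ is a point and $A$ is random. Theorem \ref{thm2}(i) shows that in all cyclic groups the logarithm can be removed when the two densities are comparable.

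Bj\"orklund \cite[Remark 1.6]{Bj} pointed out that the proof of \cite[Theorem 1.1]{BF} is incorrect. He proved instead that $A^{-1}FB$ is thick for some finite $F$, using a variant of $\cF_\mu$ defined by right harmonic functions. In particular, $AFB$ is thick for some finite $F$ if $A$ and $B$ have positive upper spherical density in a free group. For such sets it already follows that some $AgB$ is piecewise syndetic, and what Theorem \ref{thm3} adds is the bound. Whether $AB$ itself must be piecewise syndetic is left open after Theorem 1.1 of \cite{Bj}. Theorem \ref{thm4}(i) answers this question.

\subsection{An outline of Theorems \ref{thm1} and \ref{thm2}}
For Borel sets $A,B$ in a compact metrizable group $K$ with Haar probability measure $m$, we write
\[
U(A,B):=\big\{x\in K: m(A\cap xB^{-1})>0\big\}=\big\{\chi_A*\chi_B>0\big\}.
\]
This is an open subset of $K$.

\subsubsection{Passing to a compact group}
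The first step is essentially contained in \cite{BF}. We include a short proof.

\begin{proposition}\label{transfer}
Suppose $d^*_{\cFS}(A)\ge\alpha>0$ and $d^*_{np}(B)\ge\beta>0$. Then there are a compact metrizable group $K$, a homomorphism $\tau:G\to K$ with dense image, and Borel sets $\tilde A,\tilde B\subset K$ such that
\[
m(\tilde A)\ge\alpha,\qquad m(\tilde B)\ge\beta\qand s(AB)\le s_K\big(U(\tilde A,\tilde B)\big).
\]
\end{proposition}

\subsubsection{Covering compact groups}
In the next two propositions, $\alpha,\beta\in(0,1)$, and $A,B$ are Borel subsets of a compact metrizable group $K$ with $m(A)\ge\alpha$ and $m(B)\ge\beta$.

\begin{proposition}\label{cover}
If $(1-\alpha)^k<\beta$, or if $k\ge2$ and $(1-\alpha)^k=\beta$, then $s_K(U(A,B))\le k$.
\end{proposition}

In an abelian group one can enlarge \emph{both} sets by the same finite set $Z$ and pay only a factor $|Z+Z|$. We take $Z$ to be a random arithmetic progression in a connected group containing $K$.

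\begin{proposition}\label{abelian}
If $K$ is abelian with a dense subgroup generated by $r\ge1$ elements, and $\beta\le\alpha$, then
\[
s_K(U(A,B))\le\frac{15}{\alpha}\Big(2+r\log_2r+\log_2\frac\alpha\beta\Big).
\]
\end{proposition}

\subsubsection{Finite examples}

\begin{proposition}\label{examples}
Let $\alpha,\beta\in(0,1)$.
\begin{enumerate}
\item[(i)] If $k\ge1$ and $(1-\alpha)^k>\beta$, then for all large $N$ there are $A,B\subset K=\Sym(N)$ with $m(A)\ge\alpha$, $m(B)\ge\beta$ and $s_K(AB)>k$.
\item[(ii)] If $\beta\le\alpha\le1/2$, then there are a finite cyclic group $K$ and $A,B\subset K$ with $m(A)\ge\alpha$, $m(B)\ge\beta$ and $s_K(A+B)\ge c\alpha^{-1}(2+\log_2(\alpha/\beta))$, where $c>0$ is absolute.
\end{enumerate}
\end{proposition}

\subsubsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
If $\alpha+\beta\ne1$, then $k=\kappa(\alpha,\beta)$ satisfies the hypothesis of Proposition \ref{cover}. Together with Proposition \ref{transfer} this gives Theorem \ref{thm1}(i). In the same way, Propositions \ref{transfer} and \ref{abelian} give Theorem \ref{thm2}(i).

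For the lower bounds, pull back the sets of Proposition \ref{examples} along a surjection from $G$ onto the finite group $K$. Every function on $K$ pulls back to a matrix coefficient, so every mean in $\cFS$ induces the uniform measure on $K$. Hence the pulled back sets $A,B$ have the required densities. For $F\subset G$, the set $FAB$ is a union of cosets of the kernel, so it is thick only if it equals $G$. This proves Theorem \ref{thm2}(ii). Taking $k=\kappa(\alpha,\beta)-1$ gives $t(AB)\ge\kappa(\alpha,\beta)$, an inequality which is trivial if $\kappa(\alpha,\beta)=1$. Since $t\le s$, Theorem \ref{thm1}(ii) follows. \qed

\subsection{An outline of Theorem \ref{thm3}}
By a \emph{stationary space} $(X,\xi)$ we mean a compact metrizable $G$-space with a Borel probability measure satisfying $\mu*\xi=\xi$. As in \cite[Section 5]{BF}, we work on a product of two such spaces. A \emph{kernel} on $(X,\xi)\times(Y,\nu)$ is a measurable function $\Phi:X\times Y\to[0,1]$ with $\Phi(gx,gy)=\Phi(x,y)$ almost everywhere, for every $g\in G$.

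\subsubsection{Constructing a kernel}

\begin{proposition}\label{kernel}
Let $d^*_{\cF_\mu}(A)\ge\alpha$, let $(Y,\nu)$ be an ergodic stationary space, and let $B'\subset Y$ be Borel. Then there are $g\in G$, an ergodic stationary space $(X,\xi)$, a Borel set $A'\subset X$ with $\xi(A')\ge\alpha$, and a kernel $\Phi$ with $\iint\Phi\,d\xi\,d\nu\ge\nu(B')$ which vanishes almost everywhere on $A'\times(Y\setminus AgB')$.
\end{proposition}

\subsubsection{Covering with a kernel}

\begin{proposition}\label{kernelcover}
Let $\Phi$ be a kernel on a product of ergodic stationary spaces $(X,\xi)$ and $(Y,\nu)$, vanishing almost everywhere on a Borel rectangle $A'\times C$. If $(1-\xi(A'))^k<\iint\Phi\,d\xi\,d\nu$, then there is $F\subset G$ with $|F|\le k$ and $\nu(\bigcap_{f\in F}fC)=0$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm3}}
Let $(Y,B')$ be the orbit closure of $B$ defined in Subsection \ref{orbit}. By Lemma \ref{corr}(ii), it carries an ergodic stationary measure $\nu$ with $\nu(B')\ge\beta$. The two propositions give $g\in G$ and $F\subset G$ with $|F|\le k$ and $\nu(FAgB')=1$. Since $\nu$ is non-singular, some $y\in Y$ has its whole orbit in $FAgB'$. By \eqref{return} this means $FAgy=G$, so $FAgB$ is thick by Lemma \ref{corr}(i). \qed

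\subsection{Organization of the paper}
Section \ref{prelim} collects standard material. Sections \ref{s:transfer}--\ref{s:examples} prove the propositions behind Theorems \ref{thm1} and \ref{thm2}, and Section \ref{s:kernel} proves those behind Theorem \ref{thm3}. Theorem \ref{thm4} is proved in Section \ref{s:free}.

\section{Preliminaries and basic notions}\label{prelim}

\subsection{Comparing the two indices}
Let $U$ be open in a compact group $K$, and let $FU=K$ with $F$ finite. The open sets with closure in $U$ form an upward directed family with union $U$. By compactness,
\begin{equation}\label{shrink}
FV=K\quad\textrm{for some open $V$ with $\overline V\subset U$}.
\end{equation}
Note also that a finite intersection of left translates of a thick set is thick, and that every thick set meets every syndetic set.

\begin{lemma}\label{ts}
For every $C\subset G$ we have $t(C)\le s(C)$.
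\end{lemma}

\begin{proof}
Suppose $C\supset\iota^{-1}(U)\cap T$ and $FU=bG$, and take $V$ as in \eqref{shrink}. For each $f\in F$, choose $g_f\in G$ with $\iota(g_f)$ so close to $f$ that $f\overline V\subset\iota(g_f)U$. Then $F':=\{g_f:f\in F\}$ satisfies $F'\iota^{-1}(U)=G$. Hence $F'C$ contains the thick set $\bigcap_{g\in F'}gT$.
\end{proof}

\subsection{Facts from ergodic theory}
We use three classical results. In (F2) and (F3), $(G,\mu)$ is a measured group, $P$ acts on functions on a $G$-space by \eqref{P}, and $P_n:=\frac1n\sum_{j=1}^nP^j$.

\smallskip
\noindent\textbf{(F1)} \emph{The Kronecker factor} (\cite{Ma}; see \cite[Section 6]{BF}). Let $G$ act ergodically on a standard probability space $(Y,\nu)$, preserving $\nu$. There are a compact metrizable group $K$, a homomorphism $\tau:G\to K$ with dense image, a closed subgroup $K_o<K$, and an equivariant measure-preserving map $\pi$ from an invariant conull subset of $Y$ to $K/K_o$, with the following property. If $u,v\in L^2(\nu)$ and $\mathbb E(u\,|\,\pi)=0$, then $\varphi(g):=\int u(g^{-1}y)v(y)\,d\nu(y)$ satisfies $\lambda_o(|\varphi|^2)=0$.

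\smallskip
\noindent\textbf{(F2)} \emph{Stationary measures} (see \cite[Proposition 3.3, Lemma 3.9 and Proposition 3.14]{BF}). Stationary measures are non-singular. The ergodic ones are the extreme points of the set of stationary measures, so on a compact metrizable $G$-space every stationary measure is an integral of ergodic ones. If $\xi$ is ergodic and $u\in L^2(\xi)$, then $P_nu\to\int u\,d\xi$ in $L^2(\xi)$. In particular, $Pu=u$ forces $u$ to be constant.

\smallskip
\noindent\textbf{(F3)} \emph{The Poisson formula} (see \cite{KV}). There is a $G$-space $\Omega$ with an ergodic stationary measure $\nu_o$ such that the left harmonic functions on $G$ are exactly the functions $\hat u(x):=\int u(x^{-1}\omega)\,d\nu_o(\omega)$, with $u\in L^\infty(\nu_o)$.

\subsection{Orbit closures}\label{orbit}
Let $G$ act on the compact space $2^G$ of its subsets by $g\cdot y=yg^{-1}$. Given $B\subset G$, let $Y$ be the orbit closure of $B$, and let $B'$ be the clopen set $\{y\in Y:e\in y\}$. For $E\subset G$ and $y\in Y$,
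\begin{equation}\label{return}
\{g\in G:g\cdot y\in EB'\}=Ey,
\end{equation}
where the right hand side is a product set in $G$.

\begin{lemma}\label{corr}
Let $B\subset G$ and $\beta>0$.
\begin{enumerate}
\item[(i)] If $y\in Y$ and $E\subset G$, then every finite subset of $Ey$ has a right translate in $EB$.
\item[(ii)] If $d^*_{np}(B)\ge\beta$, then $Y$ carries an ergodic invariant probability measure $\nu$ with $\nu(B')\ge\beta$. If $d^*_{\cL_\mu}(B)\ge\beta$, the same holds with ``stationary'' in place of ``invariant''.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A finite subset of $Ey$ lies in $EL$ for some finite $L\subset y$. Since $y\in Y$, we have $L\subset Bh^{-1}$ for some $h\in G$, and then $ELh\subset EB$.

(ii) For $u\in C(Y)$, the function $g\mapsto u(g\cdot B)$ lies in the unital C*-algebra generated by the left translates of $\chi_B$. Applying a mean $\lambda$ to these functions defines a probability measure on $Y$ which gives $B'$ the mass $\lambda(\chi_B)$. It is invariant if $\lambda$ is invariant on that algebra, and stationary if $\lambda\in\cL_\mu$. The continuous affine function $\nu\mapsto\nu(B')$ attains its maximum over the invariant, or the stationary, measures at an extreme point, and extreme points are ergodic.
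\end{proof}

\section{Proof of Proposition \ref{transfer}}\label{s:transfer}

\subsection{A Bohr set in a limit of translates}
Choose $\lambda\in\cFS$ with $\lambda(\chi_A)\ge\alpha$, and an ergodic invariant measure $\nu$ on $Y$ with $\nu(B')\ge\beta$. Take $K,\tau,K_o,\pi$ from (F1). We identify functions on $K/K_o$ with right $K_o$-invariant functions on $K$. Let $f_B:K\to[0,1]$ be such a function with $f_B\circ\pi=\mathbb E(\chi_{B'}\,|\,\pi)$.

For $u\in C(K)$, the function $u\circ\tau$ is a uniform limit of matrix coefficients, so $\lambda(u\circ\tau)=\int u\,dm$. The positive functional $u\mapsto\lambda(\chi_A\cdot u\circ\tau)$ is therefore dominated by $m$. Hence there is a Borel function $f_A:K\to[0,1]$ with
\[
\lambda(\chi_A\cdot u\circ\tau)=\int_Kf_A\,u\,dm,\qquad u\in C(K).
\]
The sets $\tilde A:=\{f_A>0\}$ and $\tilde B:=\{f_B>0\}$ have measures at least $\alpha$ and $\beta$, and $U:=U(\tilde A,\tilde B)=\{f_A*f_B>0\}$.

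Put $C:=Y\setminus AB'$, and define a continuous function on $K$ by
\[
\Theta(x):=\int_Cf_B(x^{-1}\pi(y))\,d\nu(y).
\]
By (F1), we have $\nu(gB'\cap C)=\Theta(\tau(g))+\varphi(g)$ with $\lambda(|\varphi|^2)=0$. The left hand side vanishes on $A$, and $\lambda(\chi_A\varphi)=0$ by the Cauchy--Schwarz inequality. Thus
\[
0=\int_Kf_A\,\Theta\,dm=\int_C(f_A*f_B)(\pi(y))\,d\nu(y).
\]
So the set of $y\in C$ with $(f_A*f_B)(\pi(y))>0$ is null. Choose $y$ in the domain of $\pi$ whose orbit avoids this set, and write $\pi(y)=zK_o$. If $\tau(g)z\in U$, then $g\cdot y\in AB'$, and so $g\in Ay$ by \eqref{return}. Replacing $\tilde B$ by $\tilde Bz^{-1}$ replaces $U$ by $Uz^{-1}$. We may therefore assume that
\begin{equation}\label{inclusion}
\tau^{-1}(U)\subset Ay.
\end{equation}

\subsection{Piecewise inclusion}
By \eqref{shrink}, there is an open set $V$ with $\overline V\subset U$ and $s_K(V)=s_K(U)$. Let $(L_n)$ be an increasing sequence of finite sets with union $G$. By \eqref{inclusion} and Lemma \ref{corr}(i), there are $h_n\in G$ with
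\[
(L_n\cap\tau^{-1}(U))h_n\subset AB.
\]
After passing to a subsequence, $\tau(h_n)$ converges to some $w\in K$, and $\overline Vw\tau(h_n)^{-1}\subset U$ for all $n$.

The set $T:=\bigcup_nL_nh_n$ is thick. If $g\in L_n$ and $\tau(gh_n)\in Vw$, then $\tau(g)\in U$, so $gh_n\in AB$. Hence $AB\supset\tau^{-1}(Vw)\cap T$. The preimage of $Vw$ under the canonical surjection $bG\to K$ has syndeticity index $s_K(V)$, so $s(AB)\le s_K(U)$. \qed

\section{Proofs of Propositions \ref{cover} and \ref{abelian}}\label{s:cover}

\subsection{Proof of Proposition \ref{cover}}
The function $\psi(f_1,\dots,f_k):=m(\bigcap_if_iA^c)$ is continuous on $K^k$, and its integral is $(1-m(A))^k\le\beta$. We claim that $\psi<\beta$ somewhere. This is clear if the integral is less than $\beta$. Otherwise $m(A)=\alpha$ and $k\ge2$, so $\psi(e,\dots,e)=1-\alpha>\beta$. Then $\psi$ exceeds its integral on a non-empty open set, and the claim follows again.

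We thus have a set $F$ with $|F|\le k$ and $m(FA)+m(B)>1$. For each $x\in K$, there is $f\in F$ with $m(fA\cap xB^{-1})>0$, that is, $x\in fU(A,B)$. \qed

\subsection{Connected abelian groups}

\begin{lemma}\label{connected}
Let $K$ be a connected compact metrizable abelian group, and let $0<\beta\le\alpha<1$. If $m(A)\ge\alpha$ and $m(B)\ge\beta$, then
\[
s_K(U(A,B))\le\frac5\alpha\Big(2+\log_2\frac\alpha\beta\Big).
\]
\end{lemma}

\begin{proof}
Let $L:=\lceil2/\alpha\rceil$. For $E\in\{A,B\}$ and $d\in K$, put
\[
u_{E,d}(x):=\frac1L\sum_{j=0}^{L-1}\chi_E(x-jd).
\]
A connected compact abelian group is divisible. So for $i\ne j$, the homomorphism $(x,d)\mapsto(x-id,x-jd)$ of $K^2$ is onto, and it preserves Haar measure. The terms of the sum are thus pairwise independent as functions of $(x,d)$, and
\[
\int_K\|u_{E,d}-m(E)\|_2^2\,dm(d)\le\frac{m(E)}L.
\]
Divide by $m(E)$ and add the two inequalities. This gives a single $d$ such that, for both $E=A$ and $E=B$,
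\[
\|u_{E,d}\|_2^2\le m(E)^2+\frac{2m(E)}L\le m(E)^2+\alpha\,m(E).
\]
Let $Z:=\{0,d,\dots,(L-1)d\}$. The function $u_{E,d}$ has integral $m(E)$ and vanishes outside $E+Z$. By the Cauchy--Schwarz inequality, $m(E+Z)\ge(1+\alpha/m(E))^{-1}$. Hence
\[
m(A+Z)\ge\frac12\qand m(B+Z)\ge\frac\beta{2\alpha}.
\]
By Proposition \ref{cover}, $K$ is covered by $\lfloor\log_2(2\alpha/\beta)\rfloor+1$ translates of
\[
U(A+Z,B+Z)=Z+Z+U(A,B).
\]
Since $|Z+Z|\le2L-1\le5/\alpha$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{abelian}}
Let $\tau:\bZ^r\to K$ be a homomorphism with dense image, and form the suspension
\[
K':=(K\times\bR^r)\big/\big\{(-\tau(n),n):n\in\bZ^r\big\}.
\]
This is a compact metrizable abelian group. The set $K\times[0,1)^r$ is a fundamental domain, on which the Haar measure of $K'$ is the product of $m$ and Lebesgue measure. Since $(0,n)$ is identified with $(\tau(n),0)$, the image of $\bR^r$ is dense in $K'$. Hence $K'$ is connected.

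We thicken $A$ and $B$ by cubes of unequal sizes, in the spirit of Rogers \cite{Ro}. Put
\[
I:=\Big[0,\frac r{r+1}\Big)^r,\qquad J:=\Big[0,\frac1{r+1}\Big)^r\qand U':=U(A\times I,B\times J)\subset K'.
\]
Since $I+J\subset[0,1)^r$, we have
\[
\chi_{A\times I}*\chi_{B\times J}(x,v)=(\chi_A*\chi_B)(x)\,(\chi_I*\chi_J)(v),\qquad (x,v)\in K\times[0,1)^r.
\]
Thus $U'\subset U(A,B)\times[0,1)^r$.

Suppose that $F'+U'=K'$. Represent the elements of $F'$ by pairs $(f,-v)$ with $v\in[0,1)^r$. For each $x\in K$, one of these pairs satisfies $(x,0)-(f,-v)=(x-f,v)\in U'$, so that $x\in f+U(A,B)$. This proves $s_K(U(A,B))\le s_{K'}(U')$.

Finally, $A\times I$ and $B\times J$ have measures at least
\[
\alpha':=\alpha\Big(\frac r{r+1}\Big)^r\ge\frac\alpha3\qand\beta':=\frac\beta{(r+1)^r},
\]
and $\alpha'/\beta'=r^r\alpha/\beta\ge1$. Lemma \ref{connected}, applied in $K'$, finishes the proof. \qed

\section{Proof of Proposition \ref{examples}}\label{s:examples}

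\subsection{Symmetric groups}
Write $[n]=\{1,\dots,n\}$. Fix $S\subset[N]$ with $|S|=\lceil\alpha N\rceil$, and define
\[
A:=\{a\in\Sym(N):1\in a(S)\}\qand B:=\{b\in\Sym(N):b([k])\cap S=\emptyset\}.
\]
Then $m(A)=|S|/N\ge\alpha$, and
\[
m(B)=\prod_{i=0}^{k-1}\frac{N-|S|-i}{N-i}\longrightarrow(1-\alpha)^k>\beta\qquad(N\to\infty).
\]
If $a\in A$ and $b\in B$, then $ab([k])$ is disjoint from $a(S)$, so $1\notin ab([k])$. Consequently, every $x\in fAB$ satisfies $f(1)\notin x([k])$. If $|F|\le k$, there is a permutation $x$ with $x([k])\supset\{f(1):f\in F\}$, and then $x\notin FAB$. This proves (i).

\subsection{Cyclic groups}
We first recall the standard fact that random sets cover inefficiently (compare \cite{BJR}). Let $S$ be a uniformly random subset of $\bZ/M\bZ$, with $M$ large, and put $k:=\lfloor\frac12\log_2M\rfloor$. If $1\le|F|\le k$, then $|F-F|\le k^2$, so there are at least $M/k^2$ pairwise disjoint sets of the form $x-F$. Each of them misses $S$ with probability at least $2^{-k}$, independently. The probability that $F+S=\bZ/M\bZ$ for some such $F$ is therefore at most
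\[
M^k\exp\big(-\sqrt M/k^2\big),
\]
which tends to zero. Also, $|S|\ge M/2$ with probability at least $1/2$. Hence there is an absolute constant $c_o>0$ such that, for \emph{every} $M\ge1$, some $S\subset\bZ/M\bZ$ satisfies
\[
|S|\ge M/2\qand s_{\bZ/M\bZ}(S)\ge c_o(2+\log_2M).
\]

Now put $q:=\lfloor1/(2\alpha)\rfloor\ge1/(4\alpha)$ and $M:=\lfloor1/(q\beta)\rfloor\ge\alpha/\beta$. Identify $\bZ/M\bZ$ with the subgroup of index $q$ in $K:=\bZ/qM\bZ$, and take $A:=S$ and $B:=\{0\}$. Then $m(A)\ge1/(2q)\ge\alpha$ and $m(B)=1/(qM)\ge\beta$. Each translate of $A+B=S$ lies in a single coset of the subgroup. So
\[
s_K(A+B)\ge qc_o(2+\log_2M),
\]
which proves (ii) with $c=c_o/4$. \qed

\section{Proofs of Propositions \ref{kernel} and \ref{kernelcover}}\label{s:kernel}

\subsection{Averaging harmonic functions on the right}
The defining property of $\cF_\mu$ is used only in the following lemma.

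\begin{lemma}\label{average}
Let $\lambda\in\cF_\mu$, let $h$ be left harmonic, and put $h_n(x):=\sum_g\mu_n(g)h(xg)$. Then $\lambda(|h_n-h(e)|)\to0$.
\end{lemma}

\begin{proof}
Write $h=\hat u$ as in (F3), so that $h(e)=\int u\,d\nu_o$. Since $\mu_n$ is symmetric, $h_n=\widehat{P_nu}$. With $v_n:=|P_nu-h(e)|$, we get $|h_n-h(e)|\le\hat v_n$. The function $\hat v_n$ is left harmonic, so $\lambda(\hat v_n)=\hat v_n(e)=\int v_n\,d\nu_o$. This tends to zero by (F2).
\end{proof}

\subsection{Proof of Proposition \ref{kernel}}

\subsubsection{The space $X$}
Let $W:=\{\phi\in L^\infty(\nu):0\le\phi\le1\}$, with the weak*-topology. It is compact and metrizable. As $\nu$ is non-singular, $G$ acts on $W$ by the homeomorphisms $(s\phi)(y)=\phi(s^{-1}y)$. Let $X$ be the orbit closure of
\[
x_o:=\big(A,(\chi_{gB'})_{g\in G}\big)\in2^G\times W^G
\]
under the diagonal action. We write $\phi_g^x$ for the $W$-coordinate of $x\in X$ with index $g$, so that $\phi^{sx}_g=s\phi^x_g$. Let $A'\subset X$ be the clopen set of points whose first coordinate contains $e$. Then $sx_o\in A'$ if and only if $s\in A$.

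Choose $\lambda\in\cF_\mu$ with $\lambda(\chi_A)\ge\alpha$. Applying $\lambda$ to the functions $s\mapsto u(sx_o)$, for $u\in C(X)$, defines a stationary measure $\xi_o$ on $X$ with $\xi_o(A')\ge\alpha$. Let $\xi_o=\int\xi\,d\rho(\xi)$ be its decomposition into ergodic stationary measures. The set of $\xi$ with $\xi(A')\ge\alpha$ has positive $\rho$-measure.

\subsubsection{Choosing $g$ and $\xi$}
The function $h(s):=\nu(sB')$ is left harmonic, because $\nu$ is stationary and $\mu$ is symmetric. The functions $H_g(x):=\int\phi^x_g\,d\nu$ are continuous on $X$, and $H_g(sx_o)=h(sg)$. We claim that
\begin{equation}\label{claim}
\textrm{for $\rho$-almost every $\xi$ there is $g\in G$ with }\int H_g\,d\xi\ge h(e)=\nu(B').
\end{equation}
If $h$ is constant, then so is $H_e$, and $g=e$ works. Otherwise, the maximum principle gives $g_o$ with $h(g_o)>h(e)$. Lemma \ref{average}, applied to $s\mapsto h(sg_o)$, shows that
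\[
\int\Big|\sum_g\mu_n(g)\int H_{gg_o}\,d\xi-h(g_o)\Big|\,d\rho(\xi)
\le\int\Big|\sum_g\mu_n(g)H_{gg_o}-h(g_o)\Big|\,d\xi_o\longrightarrow0.
\]
Hence $\sup_g\int H_g\,d\xi\ge h(g_o)>h(e)$ for $\rho$-almost every $\xi$, which proves \eqref{claim}. We now fix an ergodic $\xi$ with $\xi(A')\ge\alpha$ and an element $g$ as in \eqref{claim}.

\subsubsection{The kernel}
The map $x\mapsto\phi^x_g$ is weakly continuous into the separable space $L^2(\nu)$. Expanding it in an orthonormal basis, we obtain a measurable $\Phi:X\times Y\to[0,1]$ with $\Phi(x,\cdot)=\phi^x_g$ for $\xi$-almost every $x$. Since $\phi_g^{sx}=s\phi^x_g$ and both measures are non-singular, $\Phi$ is a kernel. Its integral is $\int H_g\,d\xi\ge\nu(B')$.

Let $C:=Y\setminus AgB'$. For $s\in A$, the continuous function $x\mapsto\int_C\phi^x_g\,d\nu$ takes the value $\nu(C\cap sgB')=0$ at $sx_o$. These points are dense in $A'$, so the function vanishes on $A'$. Thus $\Phi=0$ almost everywhere on $A'\times C$. \qed

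\subsection{Proof of Proposition \ref{kernelcover}}
Put $\gamma:=\iint\Phi\,d\xi\,d\nu$ and $u(y):=\int\Phi(x,y)\,d\xi(x)$. Almost everywhere we have $u(sy)=\int\Phi(s^{-1}x,y)\,d\xi(x)$. Since $\xi$ is stationary and $\mu$ is symmetric, $Pu=u$. By (F2), $u=\gamma$ almost everywhere.

Let $D:=X\setminus A'$. By (F2) again,
\[
\int_{G^k}\xi\Big(\bigcap_{i=1}^ks_i^{-1}D\Big)\,d\mu_n^{\otimes k}(s_1,\dots,s_k)=\int_X(P_n\chi_D)^k\,d\xi\longrightarrow\xi(D)^k<\gamma.
\]
So there is $F$ with $|F|\le k$ and $\xi(\bigcap_{f\in F}fD)<\gamma$. The kernel vanishes almost everywhere on each set $fA'\times fC$. Hence almost every $y\in\bigcap_{f\in F}fC$ satisfies $u(y)\le\xi(\bigcap_{f\in F}fD)<\gamma$. Since $u=\gamma$ almost everywhere, $\bigcap_{f\in F}fC$ is a null set. \qed

\section{Proof of Theorem \ref{thm4}}\label{s:free}

Let $a$ and $b$ be two of the free generators of $G$.

\subsection{Failure of piecewise syndeticity}
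Enumerate the reduced words as $u_1,u_2,\dots$, and fix a positive integer $J$ with $3^{-J}<(2r)^{-2}$. For each $j$, choose a reduced word $w_j$ of length at least $j+J$ which begins with $u_j$. Let $A$ be the set of reduced words which begin and end with the letter $a$, and which do not begin with any $w_j$.

The proportion of $S_n$ beginning with $w_j$ is at most $3^{-j-J}$. The letters of a uniformly random reduced word form an irreducible, aperiodic and doubly stochastic Markov chain. So the proportion of $S_n$ beginning and ending with $a$ tends to $(2r)^{-2}$, and
\[
\liminf_n\frac{|A\cap S_n|}{|S_n|}\ge(2r)^{-2}-3^{-J}>0.
\]
Each $\mu^{*n}$ is a convex combination of uniform measures on spheres, and the mass it gives to any fixed finite set tends to zero. Hence $\liminf_n\mu_n(A)>0$, and $A$ is $\cF_\mu$-large.

Let $\partial G$ be the space of infinite reduced words, so that $G\cup\partial G$ is a compact metrizable $G$-space. For $E\subset G$, let $\Lambda(E)$ be the set of limit points of $E$ in $\partial G$. The set $Q$ of infinite words which do not begin with any $w_j$ is closed and nowhere dense in $\partial G$, and $\Lambda(A)\subset Q$.

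Suppose that $x_ny_n\to\omega\in\partial G$ with $x_n,y_n\in A$. There is no cancellation in these products. After passing to a subsequence, there are two cases. Either the length of $x_n$ tends to infinity, and then $\omega=\lim x_n\in Q$. Or $x_n$ is a fixed word $x$, and then $\omega\in xQ$. Consequently $\Lambda(FAA)\subset GQ$ for every finite $F$. By Baire's theorem, $\Lambda(FAA)\ne\partial G$.

On the other hand, every thick set $T$ has $\Lambda(T)=\partial G$. Indeed, let $L_nh_n\subset T$, where the finite sets $L_n$ increase to $G$, and let $z\in G\cup\partial G$ be a cluster point of $(h_n)$. The closure of $T$ contains the orbit $Gz$, and the closure of every orbit contains $\partial G$. So $FAA$ is never thick, which proves (i).

\subsection{Failure of piecewise Bohr structure}
We use a counting quasimorphism of Brooks \cite{Br}. The idea that quasimorphisms obstruct locally compact models comes from the theory of approximate subgroups; see \cite{HKP,Hr}.

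Let $\phi(x)$ be the number of occurrences of $ab$ in the reduced word $x$, minus the number of occurrences of $b^{-1}a^{-1}$. Then $\phi(x^{-1})=-\phi(x)$, and $\phi$ is additive up to an error of at most one on products without cancellation. Writing $x=uw$, $y=w^{-1}v$ and $xy=uv$ without cancellation, we get
\[
|\phi(xy)-\phi(x)-\phi(y)|\le3,\qquad x,y\in G.
\]
Let $\|n\|$ be the distance from $n$ to $100\bZ$, and put $A:=\{x\in G:\|\phi(x)\|\le3\}$.

Since $\phi((ab)^j)=j$, every $x\in G$ satisfies $(ab)^jx\in A$ for some $0\le j<100$. So $A$ is syndetic, and every $\lambda\in\cL_\mu$ gives positive mass to some translate $fA$. As $\lambda(\chi_A)\ge\mu^{*n}(f)\lambda(\chi_{fA})$ for all $n$, we get $\lambda(\chi_A)>0$. In particular, $A$ is $\cF_\mu$-large.

Fix $g\in G$. Every $z\in AgA$ has $\|\phi(z)-\phi(g)\|\le12$, so
\begin{equation}\label{diam}
\|\phi(z')-\phi(z)\|\le24,\qquad z,z'\in AgA.
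\end{equation}
Suppose that $AgA\supset\iota^{-1}(U)\cap T$, with $U$ open and non-empty and $T$ thick. The positive powers of $(\iota(a),\iota(b))$ come arbitrarily close to the identity of the compact group $bG\times bG$. We can therefore choose $n\ge1$ so that $\gamma:=(a^nb^n)^{50}$ satisfies $V:=U\cap\iota(\gamma)^{-1}U\ne\emptyset$. The syndetic set $\iota^{-1}(V)$ meets the thick set $T\cap\gamma^{-1}T$ in some point $z$, and then both $z$ and $\gamma z$ lie in $AgA$. But $\phi(\gamma)=50$, so $\|\phi(\gamma z)-\phi(z)\|\ge47$. This contradicts \eqref{diam} and proves (ii). \qed

\end{document}
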